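\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Ac}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathbf e}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title{Noether--Lefschetz modularity by Poisson summation}
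\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The loci of principally polarized abelian varieties that receive a degree $d$ homomorphism from an elliptic curve are known to be the Fourier coefficients of a modular form of weight $2g$ with values in $H^{2g-2}(\Ac_g)$, for every $g\geq2$. We give a short proof. One Poisson summation shows both that a theta form on $\Ac_1\times\Ac_g$ is modular and that it can be integrated over $\Ac_1$. The proof does not invoke the Kudla--Millson theorem, and it needs no Green currents and no compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Abelian varieties and modular forms}
Write $\Ac_g$ for the stack of $g$-dimensional principally polarized complex abelian varieties $(A,\theta_A)$, write $\EE_g$ for its Hodge bundle, and put $\lambda_j=c_j(\EE_g)$. Cohomology has complex coefficients and is computed with differential forms on the underlying orbifold.

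A modular form of weight $k$ for $\SL_2(\ZZ)$ is a series $f(\tau)=\sum_{d\geq0}a_dq^d$, with $q=e^{2\pi i\tau}$, that converges on the upper half-plane and satisfies $f(-1/\tau)=\tau^kf(\tau)$. A series with coefficients in a vector space is called modular if every linear functional carries it to such a form.

\subsection{The Noether--Lefschetz series}
For $d\geq1$, let $\NL_{g,d}$ be the stack of homomorphisms $f:E\to A$, where $E$ is an elliptic curve, $(A,\theta_A)\in\Ac_g$, and $\deg f^*\theta_A=d$. Pushing its fundamental class forward along the proper map to $\Ac_g$ gives a class $[\NL_{g,d}]\in H^{2g-2}(\Ac_g)$. The purpose of this note is to give a simple proof of the following result, which is the main theorem of \cite{GGI}.

\begin{introthm}\label{thm:main}
For every $g\geq2$, the series
\[
\Theta_{\NL}(q)=\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\geq1}[\NL_{g,d}]\,q^d
\]
is a modular form of weight $2g$ for $\SL_2(\ZZ)$ with values in $H^{2g-2}(\Ac_g)$.
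\end{introthm}

The statement was conjectured in the Chow group by Greer--Lian \cite{GL}, Iribar L\'opez \cite{IL} and Pixton. We do not address that stronger version.

\subsection{Earlier proofs}
Greer and Lian \cite{GL} observed that on $\Ac_1\times\Ac_g$ the cycles $\NL_{g,d}$ are pulled back from the special cycles of Kudla and Millson \cite{KM}. This does not yet give Theorem~\ref{thm:main}, because $\Ac_1$ is not compact.

Garc\'ia, Greer and Iribar L\'opez \cite{GGI} extend the Kudla--Millson form, together with an equation of Green currents, across the cusp of $\Ac_1$. This requires estimates for singular Green forms and the exact evaluation of a boundary integral. Yao \cite{Yao}, who also treats level structures, applies the Kudla--Millson theorem to cycles capped off in a Borel--Serre boundary face. The caps exist by a spectral sequence argument and a vanishing theorem of Li and Sun \cite{LS} for the cohomology of congruence subgroups of $\SL_{2g}(\ZZ)$. A third proof is due to Cheek, Tamura and Xia. We know it only through \cite{GGI}, where it is described as also resting on Kudla--Millson theory and Mathai--Quillen forms.

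\subsection{The method and its sources}
We write a Thom form for $\EE_1^\vee\otimes\EE_g^\vee$ as a Fourier integral. Poisson summation then puts the associated theta form on $\Ac_1\times\Ac_g$ in the shape
\begin{equation}\label{eq:key}
\Theta(\tau)=\sum_{w\in\tau\Lambda+\Lambda}e^{-\pi\omega(w,T\overline w)/v}\,
\vol\Big(\frac{i}{2v}\,\dd T\,\overline w\Big),\qquad \tau=u+iv.
\end{equation}
Here $(\Lambda,\omega)$ is the symplectic lattice $H_1(A,\ZZ)$, the operator $T$ is multiplication by the period of $E$ on $\operatorname{Lie}A=\Lambda_\RR$, and $\vol$ is the wedge product of the $2g$ coordinates. One sees from \eqref{eq:key} that $\Theta$ has weight $2g$. One also sees that it decays at the cusp of $\Ac_1$, because the term $w=0$ vanishes.

The Fourier coefficients of nonzero index follow from Stokes' theorem, with no contribution from the cusp. The boundary integral of \cite{GGI} belongs to the coefficient of index zero. For that coefficient we compute only the limit as $v\to\infty$, since the transformation law forces it to be constant when $g\geq2$.

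The simplification lies in formula \eqref{eq:key} and in this treatment of the constant term. The general plan is that of \cite{KM} and \cite{GL}. Gaussian Thom forms and their behaviour under scaling come from Mathai and Quillen \cite{MQ}, and their relation to theta forms from Garc\'ia \cite{Gar} and Branchereau \cite{Bra22}. Poisson summation along an isotropic sublattice is a standard tool at a cusp; see \cite{FM}, and \cite{GGI}, where it is applied to part of the theta series. For split lattices it is familiar from Narain theta functions in physics, and close relatives of $\Theta$ on the symmetric space of $\operatorname{GL}_N$ are studied in \cite{BCG,Bra24}. We identify the constant term by the device behind Hirzebruch's proportionality principle. The only input beyond textbook material is Borel's theorem that cocompact lattices exist, which is used in that step.

\subsection{Organization of the paper}
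Section~\ref{sec:notation} describes the cycles and constructs the Thom form and the theta form. Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to two propositions and then proves them.

\section{Notation and first remarks}\label{sec:notation}

We put $\ee(t)=e^{2\pi it}$. The modular variable is $\tau=u+iv$, and the period of the elliptic curve is $z=x+iy\in\HH_1$.

\subsection{Moduli spaces of abelian varieties}
Fix a unimodular symplectic lattice $(\Lambda,\omega)$ of rank $2g$, and let $V=\Lambda_\RR$. We regard the Siegel space $\HH_g$ as the set of complex structures $J$ on $V$ for which $\langle a,b\rangle=\omega(a,Jb)$ is an inner product. Its norm $|\cdot|$ depends on $J$. A point $(z,J)$ of $M=\HH_1\times\HH_g$ determines
\[
E_z=\CC/(\ZZ+\ZZ z),\qquad A_J=(V,J)/\Lambda,\qquad T=x+yJ\in\operatorname{End}(V).
\]
We have $\Ac_1\times\Ac_g=[M/\Gamma]$, where $\Gamma=\SL_2(\ZZ)\times\Sp(\Lambda)$. Integrals over orbifolds are weighted in the usual way, so that $\int_{\Ac_1}$ is half of the integral over the standard fundamental domain.

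The holomorphic bundle $\FF=\EE_1^\vee\otimes\EE_g^\vee$ on $M$ has fibre $\operatorname{Lie}E_z\otimes\operatorname{Lie}A_J=(V,J)$. As a smooth real bundle it is $M\times V$, and we call the second coordinate $\xi$. The group $G=\SL_2(\RR)\times\Sp(V)$ acts on $\FF$ and preserves the Hermitian metric $|\xi|^2/y$. The action is generated by the maps sending $(z,J,\xi)$ to
\begin{equation}\label{eq:generators}
(z,hJh^{-1},h\xi),\qquad(z+t,J,\xi),\qquad(-1/z,J,T^{-1}\xi),
\end{equation}
for $h\in\Sp(V)$ and $t\in\RR$.

For $\ell=(a,b)\in V^2$, define
\[
s_\ell=Ta-b,\qquad Q(\ell)=\omega(a,b),\qquad N(\ell)=y|a|^2+y^{-1}|b-xa|^2.
\]
Periods vary holomorphically, so $s_\ell$ is a holomorphic section of $\FF$. Expanding $|yJa-(b-xa)|^2$ gives
\begin{equation}\label{eq:norm}
|s_\ell|^2/y=N(\ell)-2Q(\ell).
\end{equation}
The maps \eqref{eq:generators} carry $s_{(a,b)}$ to $s_{(ha,hb)}$, $s_{(a,b+ta)}$ and $s_{(b,-a)}$. Thus $G$ acts on $V^2$ preserving $Q$, and $\Gamma$ preserves $\Lambda^2$. By \eqref{eq:norm}, $N$ is a $G$-invariant function on $M\times V^2$.

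The following description of the cycles is standard; compare \cite[\S4]{GL}.

\begin{lemma}\label{lem:cycles}
For $\ell\neq0$, the section $s_\ell$ is transverse to the zero section, and its zero locus $Z(s_\ell)$ is empty unless $Q(\ell)>0$. For $d\geq1$,
\[
\NL_{g,d}=\Big[\coprod_{\ell\in\Lambda^2,\ Q(\ell)=d}Z(s_\ell)\Big/\Gamma\Big].
\]
\end{lemma}

\begin{proof}
At a zero of $s_\ell$ we have $2Q(\ell)=N(\ell)>0$, and in particular $a\neq0$. Choose a unitary basis of $(V,J)$ starting with $a/|a|$. The tangent vectors $\dot J$ to $\HH_g$ are the conjugate-linear endomorphisms of $(V,J)$ whose matrix in this basis is symmetric. The derivative of $s_\ell$ along $\dot J$ is $y\dot Ja$. It takes every value, because the first column of a symmetric matrix is arbitrary.

A homomorphism $E_z\to A_J$ is a linear map $\CC\to(V,J)$ sending $1$ and $z$ to vectors $a,b\in\Lambda$. It is therefore the same as a pair $(a,b)\in\Lambda^2$ with $b=Ta$, and its degree is $\omega(a,b)$. The same holds in families, where $(a,b)$ is locally constant.
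\end{proof}

\subsection{A Thom form}
Extend $\omega$ and $\langle\ ,\ \rangle$ bilinearly, and $J$ and $T$ linearly, to $V_\CC=V\otimes_\RR\CC$. The scalar $i$ on $V_\CC$ should not be confused with $J$. Put $|w|^2=\langle w,\overline w\rangle$. Let $dw$ be the Lebesgue measure on $V$ for which $\Lambda$ has covolume $1$. By Cauchy's theorem, the integral over $V$ of a polynomial times a Gaussian is unchanged when the contour is translated by a vector of $V_\CC$.

Fix a basis of $\Lambda$ that is positive for the complex orientation of $(V,J)$. If $\alpha$ is a $V_\CC$-valued $1$-form with coordinates $\alpha_j$, put
\[
\vol(\alpha)=\alpha_1\wedge\dots\wedge\alpha_{2g}.
\]
Then $\vol(B\alpha)=\det(B)\vol(\alpha)$ for any function $B$ with values in $\operatorname{End}(V_\CC)$.

Fourier inversion writes the current of the zero section of $\FF$ as $\int_V\ee(\omega(w,\xi))\vol(\dd\xi)\,dw$. We smooth it by moving $\xi$ in an imaginary direction.

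\begin{definition}
Let $U$ be the $2g$-form on the total space of $\FF$ given by
\begin{equation}\label{eq:U}
U=\int_V\ee\big(\omega(w,\zeta)\big)\vol(\dd\zeta)\,dw,\qquad\zeta=\xi+\frac i2Tw.
\end{equation}
Here $w$ is a parameter, and $\dd$ is the exterior derivative on $\FF$.
\end{definition}

The integral converges, together with all its derivatives, because
\begin{equation}\label{eq:exponent}
2\pi i\,\omega(w,\zeta)=2\pi i\,\omega(w,\xi)-\pi y\langle w,w\rangle
=-\pi y\Big\langle w+\frac iyJ\xi,\,w+\frac iyJ\xi\Big\rangle-\frac{\pi|\xi|^2}{y}.
\end{equation}

\begin{lemma}\label{lem:thom}
The form $U$ has the following properties.
\begin{itemize}
\item[(a)] It is closed, and its integral over each fibre is $1$.
\item[(b)] It is $e^{-\pi|\xi|^2/y}$ times a smooth form whose coefficients are polynomial in $\xi$.
\item[(c)] It is $G$-invariant.
\item[(d)] Its pullback by the zero section is the top Chern form $c_g(\FF)$ of the invariant metric.
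\end{itemize}
\end{lemma}

\begin{proof}
(a) For fixed $w$, the integrand in \eqref{eq:U} is the pullback by $\zeta:\FF\to V_\CC$ of a holomorphic form of top degree, so it is closed. On a fibre, $U$ is $\vol(\dd\xi)$ times the Fourier transform of $e^{-\pi y|w|^2}$, which has integral $1$ by Fourier inversion.

(b) Replace $w$ by $w-\frac iyJ\xi$. By \eqref{eq:exponent},
\begin{equation}\label{eq:U2}
U=e^{-\pi|\xi|^2/y}\int_Ve^{-\pi y|w|^2}\vol\Big(D\xi+\frac i2\,\dd T\,w\Big)\,dw,
\qquad D\xi=\dd\xi+\frac1{2y}\,\dd T\,J\xi.
\end{equation}

(c) Invariance under the first two maps in \eqref{eq:generators} is clear from \eqref{eq:U}. Denote pullback under the third by a prime, so that
\[
y'=y/|z|^2,\qquad\xi'=T^{-1}\xi,\qquad T'=-T^{-1},\qquad\dd T'=T^{-1}\,\dd T\,T^{-1}.
\]
The identity $-z^{-1}+\frac{i|z|^2}{2y}z^{-2}=\frac i{2y}$, read in $\RR[J]\cong\CC$, gives
\[
(D\xi)'=T^{-1}\Big(\dd\xi+\dd T\Big(-T^{-1}+\frac{|z|^2}{2y}JT^{-2}\Big)\xi\Big)=T^{-1}D\xi.
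\]
Now substitute $Tw$ for $w$ in the formula \eqref{eq:U2} for $U'$. Both Gaussians become those of $U$, and the argument of $\vol$ becomes $T^{-1}(D\xi+\frac i2\dd T\,w)$. The resulting factor $\det T^{-1}$ cancels the Jacobian $\det T>0$.

(d) Both forms are $G$-invariant forms on the symmetric space $M$, hence parallel, hence harmonic. By Borel's theorem \cite{Bor}, a connected linear semisimple Lie group has a torsion-free cocompact lattice. Let $\Gamma_0$ be one in $G$. By (a), (b) and (c), $U$ descends to a rapidly decreasing Thom form over the compact manifold $M/\Gamma_0$. Its pullback by the zero section therefore represents the Euler class \cite{MQ}, and so does $c_g(\FF)$. Cohomologous harmonic forms on a compact manifold are equal.
\end{proof}

\subsection{The theta form}
Let $R$ be the radial vector field along the fibres of $\FF$. For $\ell\in V^2$, define forms on $M$ by
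\[
\varphi(\ell)=s_\ell^*U,\qquad\psi(\ell)=\tfrac12s_\ell^*(\iota_RU).
\]
Since $U$ is closed, Cartan's formula gives
\begin{equation}\label{eq:cartan}
v\frac{\partial}{\partial v}\varphi(v^{1/2}\ell)=\dd\psi(v^{1/2}\ell).
\end{equation}
Let $\|\cdot\|$ be the pointwise norm of forms for a $G$-invariant metric on $M$. Then
\begin{equation}\label{eq:bound}
\|\varphi(\ell)\|+\|\psi(\ell)\|\ll e^{2\pi Q(\ell)-2N(\ell)}\qquad\text{on }M\times V^2.
\end{equation}
Indeed, both sides are $G$-invariant, so it suffices to check this at one point of $M$. There, by Lemma~\ref{lem:thom}(b) and \eqref{eq:norm}, the coefficients of both forms are polynomials in $\ell$ times $e^{2\pi Q(\ell)-\pi N(\ell)}$, and $N$ is positive definite.

For $d\in\ZZ$, put
\[
\varphi_d(v)=\sum_{\ell\in\Lambda^2,\ Q(\ell)=d}\varphi(v^{1/2}\ell),
\]
and define $\psi_d(v)$ in the same way. The theta form is
\begin{equation}\label{eq:theta}
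\Theta(\tau)=\sum_{\ell\in\Lambda^2}q^{Q(\ell)}\varphi(v^{1/2}\ell)=\sum_{d\in\ZZ}\varphi_d(v)\,q^d.
\end{equation}
By \eqref{eq:bound}, its term of index $\ell$ is $O(e^{-2vN(\ell)})$. Differentiation only introduces polynomial factors in $\ell$. Hence all these series converge locally uniformly with all their derivatives, and they define smooth forms on $\Ac_1\times\Ac_g$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Poincar\'e duality, every linear functional on $H^{2g-2}(\Ac_g)$ is integration against a closed, compactly supported form $\eta$ on $\Ac_g$. Fix such an $\eta$, and put
\[
I(\alpha)=\int_{\Ac_1\times\Ac_g}\alpha\wedge\eta,\qquad\Phi(\tau)=I(\Theta(\tau)).
\]
The functional carries $\Theta_{\NL}$ to $\sum_{d\geq0}n_dq^d$, where
\[
n_0=\frac{(-1)^g}{24}\int_{\Ac_g}\lambda_{g-1}\wedge\eta,\qquad n_d=\int_{\NL_{g,d}}\eta\quad(d\geq1).
\]
Put $n_d=0$ for $d<0$. The next two propositions are proved in \S\ref{s:poisson} and \S\ref{s:coefficients}.

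\begin{proposition}\label{prop:modular}
The integral $\Phi(\tau)$ converges absolutely and locally uniformly in $\tau$. It is a smooth function satisfying
\[
\Phi(\tau+1)=\Phi(\tau),\qquad\Phi(-1/\tau)=\tau^{2g}\Phi(\tau),
\]
and $\Phi(\tau)\to n_0$ as $v\to\infty$, uniformly in $u$.
\end{proposition}

\begin{proposition}\label{prop:coefficients}
For $d\neq0$ and $v>0$, we have $I(\varphi_d(v))=n_d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:theta}, Fubini's theorem and Proposition~\ref{prop:coefficients}, the Fourier expansion of the smooth periodic function $\Phi$ is
\[
\Phi(\tau)=\Phi_0(v)+\sum_{d\geq1}n_dq^d,\qquad\Phi_0(v)=\int_0^1\Phi(u+iv)\,du.
\]
The power series converges for $|q|<1$, so it is holomorphic. Hence $v^2\,\partial\Phi/\partial\overline\tau=\frac i2v^2\Phi_0'(v)$ is a function $k(v)$ of $v$ alone. Differentiating the transformation law of $\Phi$ gives
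\begin{equation}\label{eq:k}
k(v/|\tau|^2)=\tau^{2g-2}k(v).
\end{equation}
The left side is unchanged by $\tau\mapsto-\overline\tau$, so $(\tau^{2g-2}-\overline\tau^{\,2g-2})\,k(v)=0$. Since $g\geq2$, for each $v$ we can choose $u$ such that $\tau^{2g-2}$ is not real. Thus $k=0$ and $\Phi_0$ is constant. Letting $v\to\infty$ shows that the constant is $n_0$. So $\sum_{d\geq0}n_dq^d=\Phi(\tau)$ is a modular form of weight $2g$.
\end{proof}

\begin{remark}
This is the only place where $g\geq2$ is used. For $g=1$, equation \eqref{eq:k} says only that $k$ is constant. This leaves room for the familiar multiple of $1/v$ in the Eisenstein series of weight $2$.
\end{remark}

\begin{notation}
Choose a compact set $K\subset\HH_g$ whose image in $\Ac_g$ contains the support of $\eta$, and let
\[
\mathcal S=\{z:|x|\leq\tfrac12,\ y\geq\tfrac12\}\times K.
\]
This set has finite volume, and $|I(\alpha)|\ll\int_{\mathcal S}\|\alpha\|$. Choose $\kappa>0$ such that $|a|^2\geq4\kappa$ for all $J\in K$ and all nonzero $a\in\Lambda$. Uniformly in $J\in K$, $r\in V$ and $t>0$, we have
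\begin{equation}\label{eq:gauss}
\sum_{b\in\Lambda}e^{-t|b-r|^2}\ll1+t^{-g},\qquad
\sum_{a\in\Lambda\smallsetminus0}e^{-t|a|^2}\ll t^{-g}e^{-\kappa t}.
\end{equation}
The first bound reduces to $\sum_{n\in\ZZ}e^{-t(n-r)^2}\leq1+\sqrt{\pi/t}$ in each coordinate. The second follows from the first, since $e^{-t|a|^2}\leq e^{-2\kappa t}e^{-t|a|^2/2}$. Below, implied constants may depend on $K$ and on a positive lower bound for $v$.
\end{notation}

\subsection{Poisson summation}\label{s:poisson}

\begin{lemma}\label{lem:poisson}
The theta form \eqref{eq:theta} is given by \eqref{eq:key}. That is,
\[
\Theta(\tau)=\sum_{a,c\in\Lambda}f(\tau a+c),\qquad
f(w)=e^{-\pi\omega(w,T\overline w)/v}\vol\Big(\frac i{2v}\,\dd T\,\overline w\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell=(a,b)$. Put $\xi=v^{1/2}(Ta-b)$ in \eqref{eq:U}, and replace $w$ by $v^{-1/2}w$. This gives
\[
\varphi(v^{1/2}\ell)=\int_V\ee\big(\omega(w,Tm-b)\big)\vol(\dd T\,m)\,dw,\qquad m=a+\frac i{2v}w.
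\]
Move the contour to $w=\tau a+c$ with $c\in V$. On the new contour $m=\frac i{2v}\overline w$ and $\omega(w,b)=\tau Q(\ell)+\omega(c,b)$. Therefore
\[
q^{Q(\ell)}\varphi(v^{1/2}\ell)=\int_Vf(\tau a+c)\,\ee(-\omega(c,b))\,dc.
\]
The lattice $\Lambda$ is self-dual for $\omega$. By Poisson summation, the sum of the right side over $b\in\Lambda$ is $\sum_{c\in\Lambda}f(\tau a+c)$. Now sum over $a\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:modular}]
Clearly $\Theta(\tau+1)=\Theta(\tau)$. Passing from $\tau$ to $-1/\tau$ in \eqref{eq:key} replaces $w$ by $w/\tau$ and $v$ by $v/|\tau|^2$. This preserves the exponent and multiplies $\overline w/v$ by $\tau$. Hence $\Theta(-1/\tau)=\tau^{2g}\Theta(\tau)$.

We next bound $\Theta$ on $\mathcal S$. The real part of $\omega(w,T\overline w)=x\,\omega(w,\overline w)+y|w|^2$ is $y|w|^2$, and $\dd T=\dd x+J\,\dd y+y\,\dd J$ has norm $O(y)$ on $\mathcal S$. For $w=\tau a+c$ we have $|w|^2=v^2|a|^2+|c+ua|^2$, so
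\[
\|f(w)\|\ll(y|w|/v)^{2g}e^{-\pi y|w|^2/v}\ll(y/v)^g\,e^{-vy|a|^2-(y/v)|c+ua|^2}.
\]
Moreover $f(0)=0$. Applying \eqref{eq:gauss} separately to the terms with $a=0$, $c\neq0$ and to the terms with $a\neq0$, we get
\begin{equation}\label{eq:theta-bound}
\|\Theta(\tau)\|\ll e^{-\kappa y/v}+e^{-\kappa vy}\ll1\qquad\text{on }\mathcal S.
\end{equation}
This proves the convergence of $\Phi$, and with it the transformation law. For $\tau$ in a compact set, any derivative of $f(\tau a+c)$ in $u$ and $v$ is bounded on $\mathcal S$ by a polynomial in $y,|a|,|c|$ times $e^{-\varepsilon y(|a|^2+|c|^2)}$, for some $\varepsilon>0$. Summing over $(a,c)\neq0$ shows that the derivatives of $\Theta$ are bounded on $\mathcal S$ as well. So $\Phi$ is smooth.

Finally, let $v\to\infty$. By \eqref{eq:bound} and \eqref{eq:theta},
\[
\sup_u\|\Theta(\tau)-\varphi(0)\|\ll\sum_{\ell\neq0}e^{-2vN(\ell)}\longrightarrow0
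\]
at each point of $M$. The bound \eqref{eq:theta-bound} is uniform for $v\geq1$, so dominated convergence gives $\Phi(\tau)\to I(\varphi(0))$, uniformly in $u$. By Lemma~\ref{lem:thom}(d), we have the equality of forms
\[
\varphi(0)=c_g(\EE_1^\vee\otimes\EE_g^\vee)=(-1)^g\big(c_g(\EE_g)+c_1(\EE_1)\wedge c_{g-1}(\EE_g)\big),
\qquad c_1(\EE_1)=\frac{\dd x\wedge\dd y}{4\pi y^2}.
\]
Here $c_g(\EE_g)\wedge\eta=0$ for reasons of degree, and $\int_{\Ac_1}c_1(\EE_1)=\frac12\cdot\frac1{4\pi}\cdot\frac\pi3=\frac1{24}$. Thus $I(\varphi(0))=n_0$.
\end{proof}

\subsection{The coefficients of nonzero index}\label{s:coefficients}

\begin{proof}[Proof of Proposition \ref{prop:coefficients}]
We show that $I(\varphi_d(v))$ does not depend on $v$, and then let $v\to\infty$.

Since $d\neq0$, every $\ell=(a,b)\in\Lambda^2$ with $Q(\ell)=d$ has $a\neq0$, so $N(\ell)\geq4\kappa y$ on $\mathcal S$. Choose $y_0>1$ with $4\kappa y_0>2\pi|d|$. On the part of $\mathcal S$ where $y\geq y_0$, we then have $N(\ell)>2\pi|d|$ for all these $\ell$. By \eqref{eq:norm}, none of the sections $s_\ell$ vanishes there. By \eqref{eq:bound} and \eqref{eq:gauss}, on the same set
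\begin{equation}\label{eq:cusp}
\|\varphi_d(v)\|+\|\psi_d(v)\|\ll\sum_{a\neq0}e^{-vy|a|^2}\sum_be^{-(v/y)|b-xa|^2}\ll e^{-\kappa vy}.
\end{equation}
For $0<v_1<v_2$, equation \eqref{eq:cartan} gives
\[
\varphi_d(v_2)-\varphi_d(v_1)=\dd\int_{v_1}^{v_2}\psi_d(v)\,\frac{dv}v
\]
on $\Ac_1\times\Ac_g$. Wedge with $\eta$, remove the neighbourhood $\{y>Y\}$ of the cusp from $\Ac_1$, and apply Stokes' theorem. By \eqref{eq:cusp}, the boundary term tends to $0$ as $Y\to\infty$. Hence $I(\varphi_d(v))$ is independent of $v$.

We claim that, as currents on $M$,
\begin{equation}\label{eq:limit}
\lim_{v\to\infty}\varphi_d(v)=\sum_{\ell\in\Lambda^2,\ Q(\ell)=d}\delta_{Z(s_\ell)}.
\end{equation}
Granting this, let $\chi$ be a smooth, compactly supported function on $\Ac_1$ that equals $1$ outside $\{y>y_0\}$. Then $I((1-\chi)\varphi_d(v))\to0$ by \eqref{eq:cusp}. Also $\chi\eta=\eta$ on the cycles in \eqref{eq:limit}, so $I(\chi\varphi_d(v))\to n_d$ by Lemma~\ref{lem:cycles}. The proposition follows.

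It remains to prove \eqref{eq:limit}. On a compact subset of $M$, all but finitely many $\ell$ satisfy $N(\ell)\geq2\pi|d|$. By \eqref{eq:bound}, they contribute $O(\sum_{\ell\neq0}e^{-vN(\ell)})$, which tends to $0$ uniformly. So it suffices to show that $\varphi(v^{1/2}\ell)\to\delta_{Z(s_\ell)}$ for a single $\ell\neq0$.

This is the usual localization of a Thom form. Away from $Z(s_\ell)$, the form tends to $0$ locally uniformly by Lemma~\ref{lem:thom}(b). Near a point of $Z(s_\ell)$, Lemma~\ref{lem:cycles} provides a chart $p(\xi,t)$ of $M$ in which $s_\ell=\xi$. Let $\beta$ be a test form supported in this chart. After rescaling $\xi$, the integral $\int_M\varphi(v^{1/2}\ell)\wedge\beta$ becomes the integral of the pullback of $U\wedge\beta$ under
\[
(\xi,t)\longmapsto\big(p(v^{-1/2}\xi,t),\,\xi\big)\in M\times V.
\]
By Lemma~\ref{lem:thom}(b), these pullbacks are dominated by a fixed Gaussian in $\xi$ for $v\geq1$. The limit is therefore $\int_{Z(s_\ell)\times V}U\wedge\beta$, which equals $\int_{Z(s_\ell)}\beta$ by Lemma~\ref{lem:thom}(a). The orientations are the complex ones, because $s_\ell$ is holomorphic.
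\end{proof}

\end{document}
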